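\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\stirl}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Lie Formulas for Higher Antibrackets by Insertion of the Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Manetti and Ricciardi that express
the higher antibrackets of a linear operator through Nijenhuis--Richardson
brackets with the multiplication maps. Both follow by setting one argument equal
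to~$1$. The method needs no generating functions and no determinants. It also
produces the coefficients of the ordered formula, recently determined by Ma,
Manetti, Ricciardi and Zhang, from a two-term recursion.

\medskip\noindent
\emph{Key words:} higher Koszul brackets; Nijenhuis--Richardson bracket; Stirling numbers

\noindent
\emph{Mathematics Subject Classification:} 17B60; 17B70
\end{abstract}

\section{Introduction}\label{sec.intro}

In the Batalin--Vilkovisky quantization of gauge theories~\cite{BV}, the
antibracket measures how far an odd second order operator is from being a
derivation. For an arbitrary operator on a commutative superalgebra this
measurement can be repeated indefinitely. The outcome is the hierarchy of higher
antibrackets, which goes back to Koszul~\cite{Koszul} and which is a strong
homotopy Lie algebra when the operator is odd with square zero; see
\cite{Akman,BDA}.

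Manetti and Ricciardi~\cite{MR} showed that the hierarchy can be built from the
operator and the multiplication maps using only the Nijenhuis--Richardson
bracket. They gave an exponential formula and an ordered formula
(Theorems~\ref{thm.exp} and~\ref{thm.ord} below).

Their proof of the exponential formula passes through the iterative logarithm of
$e^t-1$, Julia's equation, a duality between derivations and coderivations, and
conjugation by an automorphism of the symmetric coalgebra. For the last step see
also \cite{Markl} and \cite[Proposition~6.1]{MMRZ}. Manetti~\cite{Manetti} later
characterized the exponent by its action on the unit and recovered Koszul's
brackets from this condition, referring to~\cite{MR} for the recursion that
computes the exponent.

The ordered formula was obtained in~\cite{MR} by a determinant argument, and its
coefficients were left as a conjecture. Ma, Manetti, Ricciardi and
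Zhang~\cite{MMRZ} have recently settled it. They represent the brackets by power
series in two variables, exponentiate the action of the binary product, and
verify the formula by summing binomial series. A determinant then gives
uniqueness, and a finite difference identity matches the result with the
conjecture.

Here both theorems are deduced from one observation: up to a scalar, an
antibracket is the only expression of its shape that vanishes when one argument
is $1$ and the operator kills~$1$. Insertion of $1$ is a derivation of the
Nijenhuis--Richardson bracket, so this property can be tested on a Lie formula
by the Leibniz rule. For the exponential formula, a single commutation relation
gives both the identity and the recursion for its coefficients. For the ordered
formula, the test is a two-term recursion whose solution is the conjectured
product, and the same recursion gives uniqueness. The results hold for algebras
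with or without a unit.

The use of the unit is inspired by~\cite{Manetti}. Condition~\eqref{equ.gauge}
is taken from that paper, where insertion of $1$ also serves to identify the
coefficients in Bering's noncommutative formulas. The count in
Lemma~\ref{lem.count} appears in \cite{MR,MMRZ}. What we add is the direct
passage from~\eqref{equ.gauge} to the whole of Theorem~\ref{thm.exp}, recursion
included, and the proof of Theorem~\ref{thm.ord} by the same device. We take for
granted only the Jacobi identity for the Nijenhuis--Richardson bracket and
elementary properties of Stirling numbers.

\section{Overview of the main results}\label{sec.overview}

Fix a field $\K$ of characteristic $0$. Throughout, $A$ is a commutative
associative superalgebra over~$\K$, not necessarily unital, and
$f\colon A\to A$ is a linear map. Given homogeneous $a_1,\dots,a_n\in A$ and
$I\subset\{1,\dots,n\}$, let $a_I$ be the product of the $a_i$, $i\in I$, in
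increasing order of the indices. Let $\epsilon(I)$ be the Koszul sign of the
shuffle that brings these elements to the front. For $k\ge1$ and $j\ge0$ put
\[
T^{k,j}_f(a_1,\dots,a_{k+j})=\sum_{|I|=k}\epsilon(I)\,f(a_I)\,a_{I^c},
\]
the last factor being omitted when $j=0$. The \emph{higher antibrackets} of $f$
are
\begin{equation}\label{equ.Phi}
\Phi^n_f=\sum_{k=1}^n(-1)^{n-k}\,T^{k,n-k}_f,\qquad n\ge1.
\end{equation}
For $n\ge0$ we write $\mu_n(a_0,\dots,a_n)=a_0\cdots a_n$ and
$\rho_n=[\mu_n,-]$, where the bracket is that of Nijenhuis and Richardson,
recalled in Section~\ref{sec.NR}. The Stirling numbers of the second kind are
denoted by $\stirl{m}{i}$.

\begin{Theorem}[{\cite[Theorem~2.1]{MR}}]\label{thm.exp}
Define the Koszul numbers $K_n\in\Q$ by
\begin{equation}\label{equ.K}
K_1=1,\qquad
K_n=\frac{-2}{(n+2)(n-1)}\sum_{i=1}^{n-1}\stirl{n+1}{i}K_i\quad(n\ge2).
\end{equation}
Then, for all $A$ and $f$,
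\[
\sum_{m\ge1}\Phi^m_f=\exp\Bigl(-\sum_{n\ge1}K_n\rho_n\Bigr)f .
\]
\end{Theorem}

\begin{Corollary}[{\cite[Corollary~2.2]{MR}}]\label{cor.rec}
For all $A$, $f$ and $n\ge1$,
\[
\Phi^{n+1}_f=\frac1n\sum_{h=1}^n(-1)^h\rho_h\Phi^{n+1-h}_f .
\]
\end{Corollary}

In the next statement, existence and uniqueness are \cite[Theorem~2.3]{MR}. The
values of the coefficients for $n\ge3$ are \cite[Theorem~1.1]{MMRZ}.

\begin{Theorem}\label{thm.ord}
For each $n\ge1$, exactly one sequence $c^n_1,\dots,c^n_n\in\Q$ satisfies
\[
\Phi^{n+1}_f=\sum_{i=1}^nc^n_i\,\rho_1^{n-i}\rho_if
\]
for all $A$ and $f$. It is given by $c^n_i=p^n_i/\lambda_n$, where
\begin{equation}\label{equ.p}
p^n_i=\prod_{j=1}^{i-1}\left(\binom n2-\binom j2\right)
=\frac{(n+i-2)!}{2^{i-1}(n-i)!},
\end{equation}
and $\lambda_1=-1$, $\lambda_2=2$,
$\lambda_n=(-1)^n\,2^{1-n}(n+1)!\,(n-2)!$ for $n\ge3$.
\end{Theorem}

The two expressions in~\eqref{equ.p} agree because
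$\binom n2-\binom j2=\frac12(n-j)(n+j-1)$. For example, when $n=4$ the
successive factors are $6,5,3$ and $\lambda_4=30$, so that
\[
\Phi^5_f=\frac1{30}\bigl(\rho_1^4+6\rho_1^2\rho_2+30\rho_1\rho_3+90\rho_4\bigr)f .
\]

\section{The Nijenhuis--Richardson bracket}\label{sec.NR}

For $n\ge-1$ let $D_n(A)=\Hom^*(A^{\odot n+1},A)$ be the space of supersymmetric
multilinear maps with $n+1$ arguments. Constants are included: $D_{-1}(A)=A$.
For $\omega\in D_n(A)$ and $\eta\in D_m(A)$, set $\omega\barwedge\eta=0$ if
$n=-1$, and otherwise
\[
(\omega\barwedge\eta)(a_1,\dots,a_{n+m+1})
=\sum_{|I|=m+1}\epsilon(I)\,
\omega\bigl(\eta((a_i)_{i\in I}),(a_i)_{i\notin I}\bigr).
\]
It is classical that the bracket
$[\omega,\eta]=\omega\barwedge\eta-(-1)^{|\omega||\eta|}\eta\barwedge\omega$
makes $D(A)=\prod_{n\ge-1}D_n(A)$ a Lie superalgebra; see \cite{NR} and, for the
version with constants, \cite[Section~1]{Manetti}. We write $\omega_n$ for the
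component of $\omega\in D(A)$ in $D_n(A)$.

The definition gives
\begin{equation}\label{equ.mu}
\mu_n\barwedge\mu_m=\binom{n+m+1}{m+1}\mu_{n+m},\qquad
\rho_0\omega=-n\omega\quad\text{for }\omega\in D_n(A).
\end{equation}
In particular $[\mu_n,\mu_m]$ is a multiple of $\mu_{n+m}$ by an integer that
does not depend on $A$.

When $A$ is unital, put $\mu_{-1}=1\in D_{-1}(A)$ and $\iota=[-,\mu_{-1}]$. This
operator inserts the unit:
\[
(\iota\omega)(a_1,\dots,a_n)=\omega(1,a_1,\dots,a_n),\qquad\omega\in D_n(A),\ n\ge0.
\]
Thus $\iota f=f(1)$, and $\iota\mu_n=\mu_{n-1}$ for $n\ge0$. By the Jacobi
identity $\iota$ is an even derivation, whence
\begin{equation}\label{equ.leibniz}
\iota\rho_h=\rho_h\iota+\rho_{h-1},\qquad h\ge1.
\end{equation}

\section{Natural higher brackets}\label{sec.natural}

\begin{Definition}
A \emph{natural bracket} with $n$ arguments is a rule of the form
\[
(A,f)\mapsto\omega_f=\sum_{k=1}^n\alpha_kT^{k,n-k}_f,
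\]
with $\alpha_k\in\Q$ independent of $A$ and $f$. A pair $(A,f)$ is
\emph{normalized} if $A$ is unital and $f(1)=0$.
\end{Definition}

\begin{Lemma}\label{lem.count}
For $h\ge1$ we have
\begin{equation}\label{equ.count}
\rho_hT^{k,j}_f=\left(\binom{j+h}{h}-\binom{j+h}{h+1}\right)T^{k,j+h}_f
-\binom{k+h}{h+1}T^{k+h,j}_f .
\end{equation}
Hence any word in $\rho_1,\rho_2,\dots$ applied to $f=T^{1,0}_f$ is a natural
bracket.
\end{Lemma}

\begin{proof}
Write $T=T^{k,j}_f$. Since $\mu_h$ is even,
$\rho_hT=\mu_h\barwedge T-T\barwedge\mu_h$. Every summand of either product has
$f$ on the far left and carries the Koszul sign of the order in which the
arguments appear. By commutativity it equals $\epsilon(I)f(a_I)a_{I^c}$, where
$I$ is the set of indices under~$f$.

In $\mu_h\barwedge T$ we have $|I|=k$, and a given $I$ occurs once for each
choice in $I^c$ of the $h$ arguments not fed to $T$. In $T\barwedge\mu_h$ a
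given $I$ occurs once for each choice of the $h+1$ arguments fed to~$\mu_h$.
These lie either all in $I^c$, and then $|I|=k$, or all in $I$, and then
$|I|=k+h$.
\end{proof}

\begin{Lemma}\label{lem.unit}
The coefficients of a natural bracket $\omega$ with $n$ arguments are uniquely
determined. If $\iota\omega_f=0$ for all normalized pairs, then
$\omega_f=\alpha_n\Phi^n_f$ for all pairs $(A,f)$.
\end{Lemma}

\begin{proof}
Take $A=\K[t]$ with $t$ even. For $1\le k\le n$, let $f$ fix $t^k$ and kill the
other monomials. This pair is normalized, and
\begin{equation}\label{equ.test}
\omega_f(t,\dots,t)=\binom nk\alpha_k\,t^n ,
\end{equation}
which proves the first claim. If $k<n$, the unit can stand either outside or
inside $f$, so
\[
\omega_f(1,t,\dots,t)=\binom{n-1}{k}(\alpha_k+\alpha_{k+1})\,t^{n-1}.
\]
The hypothesis therefore forces $\alpha_k=(-1)^{n-k}\alpha_n$.
\end{proof}

\section{Koszul numbers}\label{sec.koszul}

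For unital $A$ let $J=[-,\mu_{-1}+\mu_0]=\iota-\rho_0$. Then
\begin{equation}\label{equ.J}
Jf=f(1),\qquad J\mu_{-1}=-\mu_{-1},\qquad J\mu_i=\mu_{i-1}+i\mu_i\quad(i\ge0).
\end{equation}
It follows that, for $m,i\ge0$, the coefficient of $\mu_0$ in $J^m\mu_i$ is
$\stirl mi$. Indeed both arrays solve
\[
s(m+1,i)=s(m,i-1)+i\,s(m,i),\qquad s(0,i)=\delta_{i,0},\qquad s(m,-1)=0 .
\]

\begin{Lemma}\label{lem.intertwine}
Let $E=\exp(-\sum_{n\ge1}K_n\rho_n)$, with $K_n$ as in~\eqref{equ.K}. For every
unital $A$ we have $\iota E=EJ$, and
\begin{equation}\label{equ.ones}
(E\omega)_{m-1}(1,\dots,1)=(J^m\omega)_{-1},\qquad\omega\in D(A),\ m\ge1.
\end{equation}
\end{Lemma}

\begin{proof}
We first choose numbers $K_n$ for which the lemma holds, and then check that
they satisfy~\eqref{equ.K}.

For any rational sequence $K_n$ put $\kappa=\sum_{n\ge1}K_n\mu_n$. The even
derivation $[\kappa,-]$ raises the number of arguments, so
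$E=\exp(-[\kappa,-])$ is a well defined automorphism of the Lie superalgebra
$D(A)$, and it leaves the component in $D_{-1}(A)$ unchanged. Since
$\rho_n\mu_{-1}=\mu_{n-1}$, formula~\eqref{equ.mu} gives
\[
E^{-1}\mu_{-1}=\mu_{-1}+K_1\mu_0
+\sum_{n\ge2}\bigl(K_n+q_n(K_1,\dots,K_{n-1})\bigr)\mu_{n-1}
\]
with rational polynomials $q_n$ independent of $A$. Choose $K_1=1$ and,
successively, $K_n=-q_n$. Then
\begin{equation}\label{equ.gauge}
E^{-1}\mu_{-1}=\mu_{-1}+\mu_0,
\end{equation}
and so $\iota E\omega=[E\omega,\mu_{-1}]=E[\omega,\mu_{-1}+\mu_0]=EJ\omega$.
Equation~\eqref{equ.ones} is the component in $D_{-1}(A)$ of
$\iota^mE\omega=EJ^m\omega$.

Now let $A=\K$, fix $n\ge2$ and write $J^{n+1}\kappa=\sum_{i\ge-1}w_i\mu_i$. As
$[\kappa,\kappa]=0$, we have $E\kappa=\kappa$. Applying~\eqref{equ.ones} to
$\kappa$ with $m=n+1$ and $m=n+2$, we get $K_n=w_{-1}$ and
$K_{n+1}=w_0-w_{-1}$. Therefore
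\[
K_n+K_{n+1}=w_0=\sum_{i=1}^{n+1}\stirl{n+1}{i}K_i
=K_{n+1}+\binom{n+1}{2}K_n+\sum_{i=1}^{n-1}\stirl{n+1}{i}K_i .
\]
This is~\eqref{equ.K}, because $\binom{n+1}2-1=\frac12(n+2)(n-1)$.
\end{proof}

The equality $E\kappa=\kappa$ plays the role that Julia's equation has in
\cite[Section~4]{MR}, where the recursion is credited to
Aschenbrenner~\cite{Asch}.

\section{Proof of Theorem~\ref{thm.exp}}\label{sec.proofexp}

Each component of $Ef$ is a natural bracket, by Lemma~\ref{lem.count}. For a
normalized pair, Lemma~\ref{lem.intertwine} gives $\iota Ef=EJf=0$. By
Lemma~\ref{lem.unit} there are constants $\gamma_m$ such that
$(Ef)_{m-1}=\gamma_m\Phi^m_f$ for all $A$ and $f$.

To find them, take $A=\K$ and $f=\mu_0=\Id$. By~\eqref{equ.ones}
and~\eqref{equ.J}, the left side takes the value $(-1)^{m-1}$ at $(1,\dots,1)$.
On the other hand, in any algebra,
\begin{equation}\label{equ.id}
\Phi^m_{\Id}=\sum_{k=1}^m(-1)^{m-k}\binom mk\mu_{m-1}=(-1)^{m-1}\mu_{m-1}.
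\end{equation}
Hence $\gamma_m=1$.\qed

\medskip
Corollary~\ref{cor.rec} follows as in~\cite{MR}. Since $E$ is an automorphism,
\[
0=E[\Id,f]=[E\Id,Ef]=\sum_{h\ge0}\sum_{m\ge1}(-1)^h\rho_h\Phi^m_f ,
\]
and it suffices to take the component in $D_n(A)$, where $\rho_0=-n$.

\section{Proof of Theorem~\ref{thm.ord}}\label{sec.prooford}

Put $B^n_i=\rho_1^{n-i}\rho_if$ for $1\le i\le n$, and let $(A,f)$ be
normalized. Since $\iota f=0$, rule~\eqref{equ.leibniz} says that $\iota B^n_i$
is the sum of the terms obtained by lowering the index of one factor $\rho$.
Lowering the last factor gives $B^{n-1}_{i-1}$, or $0$ if $i=1$. Lowering one of
the other $n-i$ factors turns it into $\rho_0$, which acts as
$-i,-(i+1),\dots,-(n-1)$ according to its position. These numbers add up to
$\binom i2-\binom n2$. Hence, for any $c_1,\dots,c_n\in\Q$,
\begin{equation}\label{equ.key}
\iota\sum_{i=1}^nc_iB^n_i
=\sum_{i=1}^{n-1}\left(c_{i+1}-\left(\binom n2-\binom i2\right)c_i\right)B^{n-1}_i .
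\end{equation}

\emph{Existence.} The right side of~\eqref{equ.key} vanishes for $c_i=p^n_i$. By
Lemmas~\ref{lem.count} and~\ref{lem.unit} there is a constant $\lambda_n$ such
that
\begin{equation}\label{equ.lambda}
\sum_{i=1}^np^n_iB^n_i=\lambda_n\Phi^{n+1}_f\qquad\text{for all }A\text{ and }f.
\end{equation}
We read off $\lambda_n$ from a single coefficient. By~\eqref{equ.count},
\[
\rho_if=T^{1,i}_f-T^{i+1,0}_f,\qquad
\rho_1T^{k,j}_f=\frac{(j+1)(2-j)}2\,T^{k,j+1}_f-\binom{k+1}2T^{k+1,j}_f .
\]
For $n=1,2$ the coefficient of $T^{n+1,0}_f$ in~\eqref{equ.lambda} gives
$\lambda_1=-1$ and $\lambda_2=3-1=2$. For $n\ge3$ we use the coefficient of
$T^{n-2,3}_f$. The operator $\rho_1$ never lowers $j$ and never raises it from
$2$ to $3$, a fact that also underlies the determinants in \cite{MR,MMRZ}. So
only the summand $T^{1,3}_f$ of $\rho_3f$ contributes, and
\[
\lambda_n=-p^n_3\prod_{k=1}^{n-3}\left(-\binom{k+1}2\right)
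=(-1)^n\,\frac{(n+1)!}{4\,(n-3)!}\cdot\frac{(n-2)!\,(n-3)!}{2^{n-3}} .
\]
These are the stated values. They are nonzero, so we may
divide~\eqref{equ.lambda} by $\lambda_n$.

\emph{Uniqueness.} We prove by induction on $n$ that, if $\sum_ic_iB^n_i=0$ for
all normalized pairs, then every $c_i$ is zero. First, $c_i=c_1p^n_i$: this is
trivial for $n=1$, and for $n>1$ it follows from~\eqref{equ.key} and the
inductive hypothesis. Then~\eqref{equ.lambda} gives $c_1\lambda_n\Phi^{n+1}_f=0$
for all normalized pairs, and~\eqref{equ.test} shows that $c_1=0$.\qed

\medskip
The elements $\mu_{-1},\mu_0,\mu_1$ span a copy of $\mathfrak{sl}_2$, and
\eqref{equ.key} is an instance of the familiar computation of a lowest weight
vector. We close with two consequences, both first proved in~\cite{MMRZ}.

\begin{Remark}
Let $n\ge2$ and take $A=\K$, $f=\Id$ in~\eqref{equ.lambda}. By~\eqref{equ.mu} we
have $\rho_h\mu_0=h\mu_h$ and $\rho_1\mu_j=\frac12(1-j)(j+2)\mu_{j+1}$. Together
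with~\eqref{equ.id}, this gives
\[
(-1)^n\lambda_n=\sum_{h=2}^nh\,p^n_h\prod_{j=h}^{n-1}\frac{(1-j)(j+2)}2 .
\]
With $\lambda_n$ written in this way, $c^n_i=p^n_i/\lambda_n$ is the formula of
\cite[Conjecture~2.4]{MR}, and no sum has to be evaluated. The inequality
$(-1)^nc^n_i>0$ predicted there is visible in Theorem~\ref{thm.ord}.
\end{Remark}

\begin{Remark}
Since $[\rho_1,\rho_j]$ is a multiple of $\rho_{j+1}$, the operator
$\rho_1^{n-i}\rho_i$ equals $\rho_i\rho_1^{n-i}$ plus a combination of the
$\rho_j\rho_1^{n-j}$ with $j>i$. Thus the brackets $\rho_i\rho_1^{n-i}f$ also
satisfy no linear relation valid for all normalized pairs, and
\[
\Phi^{n+1}_f=\sum_{i=1}^nd_i\,\rho_i\rho_1^{n-i}f\qquad\text{with }d_1=c^n_1 .
\]
Let $n\ge3$ and apply $\iota$ for a normalized pair. By~\eqref{equ.key} the left
side gives $0$, and $\iota\rho_1^mf=-\binom m2\rho_1^{m-1}f$ for $m\ge1$.
Using~\eqref{equ.leibniz} and comparing coefficients, we find
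\[
d_2=\binom n2d_1,\qquad d_{i+1}=\binom{n-i}2d_i\quad(2\le i<n).
\]
This is the reversed formula of \cite[Theorem~1.2]{MMRZ}. Its last coefficient
$d_n$ vanishes because $\binom12=0$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Akman}
Akman F., On some generalizations of Batalin--Vilkovisky algebras,
\emph{J.~Pure Appl. Algebra} \textbf{120} (1997), 105--141.

\bibitem{Asch}
Aschenbrenner M., Logarithms of iteration matrices, and proof of a conjecture by
Shadrin and Zvonkine, \emph{J.~Combin. Theory Ser.~A} \textbf{119} (2012),
627--654.

\bibitem{BV}
Batalin I.A., Vilkovisky G.A., Gauge algebra and quantization,
\emph{Phys. Lett.~B} \textbf{102} (1981), 27--31.

\bibitem{BDA}
Bering K., Damgaard P.H., Alfaro J., Algebra of higher antibrackets,
\emph{Nuclear Phys.~B} \textbf{478} (1996), 459--503.

\bibitem{Koszul}
Koszul J.-L., Crochet de Schouten--Nijenhuis et cohomologie,
\emph{Ast\'erisque} (1985), num\'ero hors s\'erie, 257--271.

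\bibitem{MMRZ}
Ma H., Manetti M., Ricciardi G., Zhang W., Two ordered formulas for higher
antibrackets, arXiv:2612.09962.

\bibitem{Manetti}
Manetti M., Uniqueness and intrinsic properties of non-commutative Koszul
brackets, arXiv:1512.05480.

\bibitem{MR}
Manetti M., Ricciardi G., Universal Lie formulas for higher antibrackets,
\emph{SIGMA} \textbf{12} (2016), 053, 20~pages, arXiv:1509.09032.

\bibitem{Markl}
Markl M., Higher braces via formal (non)commutative geometry, arXiv:1411.6964.

\bibitem{NR}
Nijenhuis A., Richardson R.W., Deformations of Lie algebra structures,
\emph{J.~Math. Mech.} \textbf{17} (1967), 89--105.

\end{thebibliography}

\end{document}
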